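\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=2pt}

\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
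\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Proof of the Transport Theorem\\ for Stability Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haiden, Katzarkov, Kontsevich, and
Pandit which transports a Bridgeland stability condition along a (co)monadic
adjunction to a Verdier quotient. The mass of an object is written as an
integral of ranks of cohomology objects, which reduces the triangle inequality
for mass and its strict form to one exact sequence. Monadicity is applied
directly to the bar resolution, without the $\infty$-categorical Dold--Kan
correspondence.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background: From the central fiber to the general fiber}

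A semistable sheaf on the general fiber of a smooth projective family over a
discrete valuation ring extends to a sheaf whose central fiber is semistable.
Langton~\cite{Langton} proved this by starting from an arbitrary extension and
modifying it repeatedly along destabilizing subsheaves of the central fiber.
If the modifications went on forever, then their limit over the completed base
would destabilize the general fiber.

Haiden, Katzarkov, Kontsevich, and Pandit~\cite{HKKP} turn this property into a
construction of stability conditions. In place of a family they consider a
comonadic adjunction of stable $\infty$-categories or, dually, a monadic one,
\[
F:\cC\leftrightarrows\cD:G.
\]
In the monadic convention, $\cC$ plays the part of the central fiber and
$\cE=\cD/F(\cC)$ that of the general fiber. Suppose that $\cC$ has a stability
condition which is invariant under $T=\cofib(1_{\cC}\to GF)[1]$. Their
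\emph{transport theorem} \cite[Theorems 8.13 and 8.20]{HKKP} says that the
images in $\cE$ of those $X\in\cD$ for which $GX$ is semistable are the
semistable objects of a stability condition on $\cE$.

\subsection{Goals}

Our aim is a simpler proof of the transport theorem in its full generality.
(The other parts of~\cite{HKKP}, such as those on quivers and spectral networks,
are independent of this theorem and are not discussed here.) We keep the
strategy of~\cite{HKKP}, namely Langton's modifications with mass as the
decreasing quantity, and replace the tools which carry it out.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{7.6cm}|p{5.8cm}}
In~\cite{HKKP} & Here \\ \hline
The triangle inequality for mass, quoted from~\cite{Ikeda}, and a three-step
proof of its strict form (Proposition 2.13)
& One exact sequence, integrated over the phase (Proposition~\ref{prop:mass})
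\\ \hline
The Dold--Kan correspondence, d\'ecalage, split filtered objects, canonical
resolutions, and a lifting lemma (Section 8.1)
& One interchange of colimits (Lemma~\ref{lem:limit}) \\ \hline
Lifting of filtrations by successively chosen splittings and a pushout argument
(Lemma 8.19)
& Truncation at a fixed phase, applied to a minimal counterexample
(Lemma~\ref{lem:HN})
\end{tabular}
\end{center}

No result of~\cite{HKKP} and no inequality for mass is assumed. We also supply
one step which is missing from the original proof. The class map on $K_0(\cE)$
is obtained there from a sequence of Grothendieck groups which need not be exact
(Example~\ref{ex:K0}). We deduce its existence from the stability condition.

\subsection{Related work}

The closest earlier work is~\cite[Sections 2.3, 8.1, and 8.2]{HKKP}. Besides
the theorem and the strategy, we take from it the statement of
Proposition~\ref{prop:mass}, the triangle~\eqref{eq:swap}, and the use of the
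sequence $X\to SX\to S^2X\to\cdots$ to study morphisms.

The triangle inequality for mass was stated in~\cite{DHKK}. Ikeda~\cite{Ikeda}
gave an argument using Harder--Narasimhan polygons, in which Halpern-Leistner and
Robotis~\cite{HLR} found and filled a gap. Our formula~\eqref{eq:cauchy} is
modeled on Cauchy's formula for the perimeter of a convex polygon as an integral
of its widths. A related \emph{projected mass}, for one fixed heart, is used by
Polishchuk~\cite{Polishchuk}. We do not know of an earlier proof of the triangle
inequality by integration.

Lemma~\ref{lem:limit} is an instance of the classical principle that a monadic
functor creates the colimits which the monad preserves; see~\cite{RV} for
$\infty$-categories. We include a proof, since our categories need not have all
sequential colimits.

Langton's argument for stability conditions in algebraic families is developed
in~\cite[Section 16]{BLMNPS}. For the passage from a special to a general fiber
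in smooth and proper families, see the account in~\cite[Section 5]{BMS}.

\subsection{Contents of the paper}

Section~\ref{sec:stability} recalls stability conditions and proves the
inequalities for mass. Section~\ref{sec:monads} treats monadic adjunctions and
contains the statement and proof of the transport theorem
(Theorem~\ref{thm:main}), followed by its comonadic form
(Corollary~\ref{cor:dual}).

\subsection{Conventions, notation, and terminology}

\begin{itemize}
\item Stable $\infty$-categories are essentially small. We write $\Map$ for
mapping spaces and $\Hom=\pi_0\Map$. Exact triangles, equalities of morphisms,
and stability conditions refer to the homotopy category.
\item A \emph{filtration} of $E$ with \emph{factors} $A_1,\dots,A_k$ is a chain
$0=E_0\to\cdots\to E_k\cong E$ in which $A_j$ is a cone of $E_{j-1}\to E_j$.
We allow $k=0$.
\item A sequence of composable morphisms in an $\infty$-category, each given up
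to homotopy, determines a diagram indexed by $\bZ_{\geq0}$ up to isomorphism.
\item A colimit is \emph{absolute} if every functor preserves it. The colimit of
a simplicial object $V_\bullet$ is written $|V_\bullet|$.
\end{itemize}

\section{Stability conditions and mass}\label{sec:stability}

This section concerns a single triangulated category $\cC$.
Section~\ref{subsec:stab} collects standard facts, and
Section~\ref{subsec:mass} contains the integral formula and its consequence.

\subsection{Stability in triangulated categories}\label{subsec:stab}

Let $\cl\colon K_0(\cC)\to\Gamma$ be a homomorphism to a finitely generated
abelian group. A \textbf{stability condition}~\cite{Bridgeland,KS} consists of a
homomorphism $Z\colon\Gamma\to\bC$ and full additive subcategories $\cC_\phi$,
$\phi\in\bR$, of \emph{semistable} objects, with the following properties. We
abbreviate $Z(\cl E)$ to $Z(E)$.
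\begin{enumerate}[(S1)]
\item $\cC_{\phi+1}=\cC_\phi[1]$.
\item $\Hom(\cC_\phi,\cC_\psi)=0$ if $\phi>\psi$.
\item Every object $E$ has a \emph{Harder--Narasimhan (HN) filtration}, that is,
one with factors $0\neq A_j\in\cC_{\phi_j}$ where $\phi_1>\cdots>\phi_k$.
\item $Z(A)\in\bR_{>0}\,e^{\pi\sqrt{-1}\phi}$ if $0\neq A\in\cC_\phi$.
\item For some norm on $\Gamma\otimes\bR$, all semistable $A$ satisfy
$\|\cl A\|\leq|Z(A)|$.
\end{enumerate}
The HN factors are unique up to isomorphism. The \textbf{mass} of $E$ is
$m(E)\coloneqq\sum_j|Z(A_j)|$. For $E\neq0$ we put $\phi_+(E)\coloneqq\phi_1$
and $\phi_-(E)\coloneqq\phi_k$. For an interval $I$, let $\cC_I$ consist of the
objects with all $\phi_j\in I$.

We use two facts from~\cite[Section 3]{Bridgeland}. First, $\cC_I$ is closed
under extensions. Second, each $\theta\in\bR$ determines a t-structure with heart
$\cA_\theta\coloneqq\cC_{(\theta,\theta+1]}$, whose truncation triangle
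\begin{equation}\label{eq:cut}
W\to E\to Q\to W[1],\qquad
W\in\cC_{(\theta,\infty)},\quad Q\in\cC_{(-\infty,\theta]},
\end{equation}
is obtained by cutting the HN filtration of $E$ at $\theta$. In particular,
$m(E)=m(W)+m(Q)$.

By (S5), the numbers $|Z(A)|$ with $A$ semistable take finitely many values below
any given bound. The same is then true of their finite sums, so \emph{every
non-empty set of masses has a least element}.

\subsection{Mass as an integral of ranks}\label{subsec:mass}

Let $H_\theta\colon\cC\to\cA_\theta$ be the cohomological functor of the
t-structure at $\theta$, and define the \textbf{rank}
\[
r_\theta\coloneqq\operatorname{Im}\bigl(e^{-\pi\sqrt{-1}\theta}Z\bigr).
\]
A semistable object $A$ of phase $\phi$ has rank $|Z(A)|\sin\pi(\phi-\theta)$.
Thus $r_\theta$ is additive and non-negative on $\cA_\theta$, where it vanishes
exactly on $\cC_{\theta+1}$. The HN factors of $H_\theta E$ are those HN factors
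of $E$ which lie in $\cA_\theta$, so
\[
r_\theta(H_\theta E)
=\sum_{j\,:\,\theta<\phi_j\leq\theta+1}|Z(A_j)|\sin\pi(\phi_j-\theta).
\]
Since $\int_0^1\sin\pi s\,ds=2/\pi$, we obtain
\begin{equation}\label{eq:cauchy}
m(E)=\frac\pi2\int_{\bR}r_\theta(H_\theta E)\,d\theta .
\end{equation}

\begin{proposition}\label{prop:mass}
Every exact triangle $A\to B\to C\xrightarrow{\delta}A[1]$ satisfies
$m(B)\leq m(A)+m(C)$. The inequality is strict if $\delta\neq0$ and
$\phi_+(A)<\phi_-(C)$.
\end{proposition}

\begin{proof}
Put $u\coloneqq\delta[-1]\colon C[-1]\to A$ and let $K_\theta$ be the image of
$H_\theta(u)$. The exact sequence
$0\to K_\theta\to H_\theta A\to H_\theta B\to H_\theta C$ gives
\[
r_\theta(H_\theta A)+r_\theta(H_\theta C)-r_\theta(H_\theta B)
\geq r_\theta(K_\theta)\geq0 .
\]
Integrating the left-hand side proves the inequality, by~\eqref{eq:cauchy}.

For strictness it suffices to show that $r_\theta(K_\theta)>0$ on the open
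interval where $\phi_+(A)<\theta+1<\phi_-(C)$. For such $\theta$ we have
$C[-1]\in\cC_{(\theta,\infty)}$ and $A\in\cC_{(-\infty,\theta+1)}$. By the
universal property of truncations, $u$ factors as
\[
C[-1]\longrightarrow H_\theta(C[-1])\xrightarrow{H_\theta(u)}H_\theta A
\longrightarrow A .
\]
Hence $K_\theta$ is a non-zero subobject of
$H_\theta A\in\cC_{(\theta,\theta+1)}$. By (S2) it cannot lie in
$\cC_{\theta+1}$, so its rank is positive.
\end{proof}

\begin{remark}
Replacing $d\theta$ by $e^{t\theta}d\theta$ turns the integral
in~\eqref{eq:cauchy} into a fixed positive multiple of
$\sum_j|Z(A_j)|e^{t\phi_j}$. The same proof therefore gives the triangle
inequality for the deformed masses of~\cite{DHKK,Ikeda,HLR}.
\end{remark}

\section{Monads and stability}\label{sec:monads}

Throughout this section, $F:\cC\leftrightarrows\cD:G$ is a monadic adjunction of
stable $\infty$-categories, with left adjoint $F$ and unit $\eta$. Put
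\[
T\coloneqq\cofib\bigl(\eta\colon1_{\cC}\to GF\bigr)[1].
\]
Let $\cN\subseteq\cD$ be the full stable subcategory generated by the image of
$F$, and let $L\colon\cD\to\cE\coloneqq\cD/\cN$ be the Verdier quotient.
Sections~\ref{subsec:limits} and~\ref{subsec:mod} make no use of stability
conditions. The transport theorem is proved in Section~\ref{subsec:transport}.

\subsection{Colimits of sequences}\label{subsec:limits}

By the Barr--Beck--Lurie theorem~\cite[Theorem 4.7.3.5]{HA}, monadicity amounts
to the following conditions, which serve as its definition in~\cite{HKKP}.
\begin{enumerate}[(M1)]
\item $G$ is conservative.
\item If $V_\bullet$ is a simplicial object of $\cD$ and $GV_\bullet$ is split,
then $|V_\bullet|$ exists and $G$ preserves it.
\end{enumerate}
A \emph{splitting} is an extension of a simplicial object to a larger index
category, which has one more object $[-1]$ and extra degeneracies. It exhibits
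the term of degree $-1$ as the colimit~\cite[Lemma 6.1.3.16]{HTT}.

The \emph{bar resolution} is the augmented simplicial endofunctor
$B_k=(FG)^{k+1}$, $k\geq-1$, of $\cD$. The augmented simplicial object
$GB_\bullet X$ is split, functorially in $X$; see~\cite[Example 4.7.2.7]{HA}
or~\cite{RV}. By (M1) and (M2) we have $|B_\bullet X|\cong X$, and $G$ preserves
this colimit.

\begin{lemma}\label{lem:limit}
Let $X_0\to X_1\to\cdots$ be a sequence in $\cD$. Suppose that the maps
$GX_n\to GX_{n+1}$ factor as
\[
GX_n\xrightarrow{p_n}Q_n\xrightarrow{i_n}GX_{n+1}
\]
and that every $p_{n+1}i_n$ is an isomorphism. Then
$X_\infty\coloneqq\colim_nX_n$ exists, and there is an isomorphism
$GX_\infty\cong Q_0$ which identifies $GX_0\to GX_\infty$ with $p_0$.
\end{lemma}

\begin{proof}
Both $GX_\bullet$ and $Q_\bullet$ are cofinal in the sequence
$GX_0\to Q_0\to GX_1\to Q_1\to\cdots$, and $Q_\bullet$ consists of isomorphisms.
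Hence $GX_\bullet$ has the absolute colimit $Q_0$, with structure map $p_0$ on
$GX_0$. It remains to show that $X_\bullet$ has a colimit which $G$ preserves.

For $k\geq0$ the functor $B_k$ factors through $G$, so
$V_k\coloneqq\colim_nB_kX_n$ exists and is absolute. Colimits of diagrams can be
formed termwise, so the $V_k$ form a simplicial object with
$GV_\bullet\cong\colim_nGB_\bullet X_n$. The latter colimit also exists in
degree $-1$, where it is $Q_0$. It can thus be formed together with the
splittings, and $GV_\bullet$ is split. By (M2), the diagram
$(k,n)\mapsto B_kX_n$, $k,n\geq 0$, has a colimit $|V_\bullet|$ which $G$
preserves. Taking the colimit over $k$ first, we obtain the same conclusion for
the sequence $|B_\bullet X_n|\cong X_n$.
\end{proof}

\subsection{Elementary modifications}\label{subsec:mod}

Let $X\in\cD$ and let $W\xrightarrow{w}GX\xrightarrow{p}Q\to W[1]$ be an exact
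triangle. The \textbf{modification} of $X$ along $w$ is
\[
X\longrightarrow X'\coloneqq\cofib\bigl(w^\flat\colon FW\to X\bigr),
\]
where $w^\flat$ is adjoint to $w$. This map becomes an isomorphism in $\cE$.
The maps $\eta_W$, $w$, and $G(w^\flat)$ have cones $TW[-1]$, $Q$, and $GX'$.
The octahedral axiom for $w=G(w^\flat)\circ\eta_W$ therefore gives an exact
triangle
\begin{equation}\label{eq:swap}
Q\xrightarrow{\,i\,}GX'\longrightarrow TW\xrightarrow{\,\delta\,}Q[1]
\qquad\text{with}\qquad ip=G(X\to X').
\end{equation}

Write $\tau\colon X\to SX$ for the modification along the identity of $GX$, and
$\tau^n\colon X\to S^nX$ for the composite of $n$ such modifications. In this
case $Q=0$, so
\begin{equation}\label{eq:S}
GSX\cong TGX,\qquad G(\tau)=0,\qquad \colim_nS^nX=0 .
\end{equation}
The last statement follows from Lemma~\ref{lem:limit} with $Q_n=0$, together with
(M1).

\begin{lemma}\label{lem:hom}
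For $X,Y\in\cD$, the assignment $g\mapsto L(\tau^n)^{-1}L(g)$ is an isomorphism
\[
\colim_n\Hom_{\cD}(X,S^nY)\longrightarrow\Hom_{\cE}(LX,LY).
\]
\end{lemma}

\begin{proof}
The source is a cohomological functor $h(X)$ of $X$. It vanishes on the image of
$F$, by adjunction and $G(\tau)=0$. Hence $h(s)$ is invertible for every
$s\colon X'\to X$ with cone in $\cN$. We use the calculus of fractions for
Verdier quotients~\cite[Section 2.1]{Neeman}. A morphism $LX\to LY$ has the form
$L(f)L(s)^{-1}$ for such an $s$, so it is the image of $h(s)^{-1}[f]$. If
$L(g)=0$, then $gs=0$ for such an $s$, so $[g]=0$ in $h(X)$.
\end{proof}

\subsection{The transport theorem}\label{subsec:transport}

\begin{theorem}[Haiden--Katzarkov--Kontsevich--Pandit]\label{thm:main}
Let $F:\cC\leftrightarrows\cD:G$ be a monadic adjunction of stable
$\infty$-categories, with $T$ and $L\colon\cD\to\cE$ as above. Let
$(Z,(\cC_\phi)_\phi)$ be a stability condition on $\cC$ with respect to
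$\cl\colon K_0(\cC)\to\Gamma$. Assume that $\cl\circ K_0(T)=\cl$ and that
$T(\cC_\phi)\subseteq\cC_\phi$ for all $\phi$. Then:
\begin{enumerate}[(1)]
\item There is a homomorphism $\cl_{\cE}\colon K_0(\cE)\to\Gamma$ with
$\cl_{\cE}(LX)=\cl(GX)$ for all $X\in\cD$.
\item The central charge $Z$ and the full subcategories
\[
\cE_\phi\coloneqq\{E\in\cE\mid E\cong LX\text{ for some }X\in\cD
\text{ with }GX\in\cC_\phi\}
\]
form a stability condition on $\cE$ with respect to $\cl_{\cE}$.
\end{enumerate}
\end{theorem}

In~\cite{HKKP} the functor $T$ is also assumed to be an autoequivalence, which we
will not need.

We work under the hypotheses of the theorem until its proof is complete. They
imply that $T$ carries HN filtrations to HN filtrations with the same phases and
classes, so $T$ preserves mass and maps each $\cC_I$ to itself. As
in~\cite{HKKP}, call $X\in\cD$ \textbf{harmonic} of phase $\phi$ if
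$0\neq GX\in\cC_\phi$. By~\eqref{eq:S}, all $S^nX$ are then harmonic of phase
$\phi$.

\begin{lemma}\label{lem:harmonic}
Let $X$ be harmonic of phase $\phi$. Then:
\begin{enumerate}[(1)]
\item $\Hom_{\cE}(LX,LY)=0$ for every harmonic $Y$ of phase less than $\phi$.
\item $LX\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be harmonic of phase $\psi\leq\phi$. The cofiber sequence
$FGS^nX\to S^nX\to S^{n+1}X$ gives a fiber sequence of spaces
\begin{equation}\label{eq:maps}
\Map(S^{n+1}X,Y)\xrightarrow{\tau^*}\Map(S^nX,Y)\longrightarrow\Map(GS^nX,GY).
\end{equation}
The $j$-th homotopy group of the base is $\Hom(GS^nX[j],GY)$, which vanishes if
$\phi+j>\psi$.

(1) If $\psi<\phi$, the base is contractible and each $\tau^*$ is an equivalence.
By~\eqref{eq:S},
\[
\Map(X,Y)\simeq\lim\nolimits_n\Map(S^nX,Y)\simeq\Map(0,Y)\simeq *.
\]
The same holds with any $S^nY$ in place of $Y$, so the claim follows from
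Lemma~\ref{lem:hom}.

(2) Suppose $LX=0$. By Lemma~\ref{lem:hom}, applied to $1_X$, some
$\tau^N\colon X\to S^NX$ is zero. Take $Y=S^NX$. The base of~\eqref{eq:maps} has
trivial $\pi_1$, so each $\tau^*$ is injective on $\pi_0$. The composite
$\Hom(S^NX,Y)\to\Hom(X,Y)$ sends $1_Y$ to $\tau^N=0$. Hence $Y=0$, although $Y$
is harmonic.
\end{proof}

\begin{lemma}\label{lem:HN}
Let $X\in\cD$ and let $I$ be an interval with $GX\in\cC_I$. There are harmonic
objects $Y_1,\dots,Y_k$, with strictly decreasing phases in $I$, such that $LX$
has a filtration with factors $LY_1,\dots,LY_k$ and
$\cl(GX)=\sum_j\cl(GY_j)$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $(X,I)$ with $m(GX)$ minimal. Then $X$
is neither zero nor harmonic, so $GX$ has at least two HN factors. Fix $\theta$
with $\phi_-(GX)<\theta<\phi_+(GX)$.

Starting from $X_0\coloneqq X$, let $W_n\to GX_n\xrightarrow{p_n}Q_n$ be the
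truncation triangle~\eqref{eq:cut} at $\theta$, and let $X_{n+1}$ be the
modification of $X_n$ along $W_n\to GX_n$. By~\eqref{eq:swap} there are exact
triangles
\[
Q_n\xrightarrow{i_n}GX_{n+1}\longrightarrow TW_n\xrightarrow{\delta_n}Q_n[1].
\]
They show inductively that $GX_n\in\cC_I$ and $\cl(GX_n)=\cl(GX)$. As
$LX_n\cong LX$, each $(X_n,I)$ is again a counterexample.
Proposition~\ref{prop:mass} gives
\[
m(GX_{n+1})\leq m(Q_n)+m(TW_n)=m(GX_n),
\]
with strict inequality if $\delta_n\neq0$. By minimality, all $\delta_n$ vanish.
Thus $GX_{n+1}\cong Q_n\oplus TW_n$, with $i_n$ the inclusion of the first
summand. By uniqueness of truncations, $p_{n+1}i_n$ is an isomorphism.

Lemma~\ref{lem:limit} now provides an exact triangle $V\to X\to X_\infty\to V[1]$
with $GV\cong W_0$ and $GX_\infty\cong Q_0$. By the choice of $\theta$, both $W_0$
and $Q_0$ have smaller mass than $GX$. The lemma therefore holds for the pairs
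$(V,I\cap(\theta,\infty))$ and $(X_\infty,I\cap(-\infty,\theta])$. Concatenating
the two filtrations proves it for $(X,I)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Class map}: We first show that $LX=0$ implies $\cl(GX)=0$. Take the
filtration $0=E_0\to\cdots\to E_k\cong LX$ of Lemma~\ref{lem:HN}, with $I=\bR$,
and suppose $k\geq1$. For $j\geq2$, the map
$\Hom(LY_1,E_{j-1})\to\Hom(LY_1,E_j)$ is injective, since
$\Hom(LY_1,LY_j[-1])=0$ by Lemma~\ref{lem:harmonic}(1). So $\Hom(LY_1,LY_1)$
embeds in $\Hom(LY_1,LX)=0$, contrary to Lemma~\ref{lem:harmonic}(2). Hence $k=0$
and $\cl(GX)=0$.

An isomorphism $LX\cong LY$ is represented by a span $X\leftarrow X'\to Y$ in
which both cones are killed by $L$. Thus $\cl(GX)$ depends only on the
isomorphism class of $LX$. The resulting function on objects of $\cE$ is
additive, because each exact triangle in $\cE$ is isomorphic to the image of one
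in $\cD$. This proves (1).

\textit{Axioms}: The $\cE_\phi$ are additive and satisfy (S1), since $G$ and $L$
are exact. By (M1), each non-zero object of $\cE_\phi$ is isomorphic to $LX$ with
$X$ harmonic of phase $\phi$. Its class is then that of the non-zero object
$GX\in\cC_\phi$, which gives (S4) and (S5). Axiom (S2) is
Lemma~\ref{lem:harmonic}(1). Axiom (S3) is Lemma~\ref{lem:HN}, the factors being
non-zero by Lemma~\ref{lem:harmonic}(2).
\end{proof}

The comonadic form of the theorem is a formal consequence.

\begin{corollary}\label{cor:dual}
Let $F:\cC\leftrightarrows\cD:G$ be instead a comonadic adjunction of stable
$\infty$-categories, and put $T\coloneqq\fib(FG\to1_{\cD})[-1]$ and
$\cE\coloneqq\cC/G(\cD)$. Let $(Z,(\cD_\phi)_\phi)$ be a stability condition on
$\cD$ with respect to $\cl\colon K_0(\cD)\to\Gamma$, such that
$\cl\circ K_0(T)=\cl$ and $T(\cD_\phi)\subseteq\cD_\phi$ for all $\phi$. Then
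$X\mapsto\cl(FX)$ induces a homomorphism $K_0(\cE)\to\Gamma$. With respect to it,
$\cE$ has a stability condition with central charge $Z$ whose semistable objects
of phase $\phi$ are, up to isomorphism, the images of those $X\in\cC$ with
$FX\in\cD_\phi$.
\end{corollary}

\begin{proof}
Passing to opposite categories makes $F$ a monadic right adjoint and exchanges
$\fib(-)[-1]$ with $\cofib(-)[1]$. By the octahedral axiom, a filtration of an
object gives one in the opposite category with the same factors in reverse order.
Hence $(Z,(\cD_\phi)_\phi)\mapsto(\overline Z,(\cD_{-\phi})_\phi)$ identifies
stability conditions on a category with those on its opposite. Now apply
Theorem~\ref{thm:main}.
\end{proof}

We close with an example which shows why the stability condition has to enter the
proof of Theorem~\ref{thm:main}(1). The hypothesis $\cl\circ K_0(T)=\cl$ makes
$\cl(G-)$ vanish on $\cN$, but $L$ also kills the direct summands of objects of
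$\cN$.

\begin{example}\label{ex:K0}
Let $\cC$ be the full stable subcategory generated by the structure sheaf $\cO$
in the derived category of an elliptic curve over a field $\mathbf k$, and let
$\cl$ be the rank. Put $\cD=\mathrm{Perf}(\mathbf k)$ and
$G=\cO\otimes_{\mathbf k}-$, with left adjoint $F=\mathrm{RHom}(-,\cO)^\vee$.
Taking the fiber at the origin is a left inverse to $G$, so (M1) and (M2) hold.
We have $F\cO\cong\mathbf k\oplus\mathbf k[1]$ and $T\cO\cong\cO[2]$. Hence
$\cl\circ K_0(T)=\cl$ and $\cE=0$, and yet $\cl(G\mathbf k)=1$. The sequence
\[
K_0(\cC)\longrightarrow K_0(\cD)\longrightarrow K_0(\cE)\longrightarrow0,
\]
which is used in~\cite{HKKP} to define $\cl_{\cE}$, is here
$\bZ\xrightarrow{0}\bZ\to0\to0$ and is not exact. This does not contradict
Theorem~\ref{thm:main}, since this $T$ preserves no stability condition.
\end{example}

\end{document}
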